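\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{{\cal E}}
\newcommand{\Km}{K_{\rm max}}
\newcommand{\nc}{n_{\rm c}}

\begin{document}
\title{Global structure of the lowest Bloch band for a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global structure of the lowest Bloch band of the Gross--Pitaevskii equation for every smooth, even lattice potential with one well per period, at all depths and densities. The band is a single closed curve. We prove that there is exactly one critical density, above which the band has exactly one swallow tail, and that the tail widens monotonically and without bound. This fixes the number of states at each quasimomentum and their stability to perturbations with the lattice period. For a sinusoidal lattice we also obtain exact expressions for the width of the tail near threshold, and for the effective mass and the Landau stability limit at the zone boundary.
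\end{abstract}

\maketitle

Experiments on Bose--Einstein condensates in optical lattices \cite{morsch,koller} and in rings with a rotating barrier \cite{eckel} probe how the energy of a superfluid depends on its quasimomentum. A loop in this dependence was first found in a two-level model \cite{WN}, and a sinusoidal lattice admits an exact current-carrying state at the zone boundary \cite{BCDK,WDN}. Diakonov {\it et al.} \cite{DJPS} showed, with a two-mode trial function and numerical examples, that the lowest band acquires a swallow tail above a critical density. Subsequently the tail was related to hysteresis \cite{mueller}, its width and stability were mapped numerically \cite{MPS}, and it was studied for the solvable Kronig--Penney potential \cite{SCH,DT} (see \cite{review} for a review). The closest rigorous work known to us is that of Coles and Pelinovsky \cite{CP}, who showed that loops are born in supercritical pitchfork bifurcations and found the accompanying change of stability. Such a local analysis cannot decide whether, far from threshold, the band folds again, branches, or loses its loop. In this Letter we prove that none of these happens, for a general class of lattices and without truncating the wave function.

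We measure lengths in units of $d/\pi$, where $d$ is the lattice period, energies in units of $E_R=\hbar^2\pi^2/2md^2$, and densities in units of $E_R/U_0$, where $U_0>0$ is the two-body interaction. The potential $V$ is even, $\pi$-periodic and continuously differentiable. With $\ell=\pi/2$ and the origin at the top of a barrier, we assume that
\begin{equation}
V'\le0\ \hbox{on }[0,\ell],\qquad V(0)=V_0>V(\ell)=0.
\label{V}
\end{equation}
The sinusoidal lattice is $V=V_0\cos^2x$. The energy density and the mean number density are
\begin{equation}
\E=\av{|\psi'|^2+V|\psi|^2+\tfrac12|\psi|^4},\qquad n=\av{|\psi|^2},
\end{equation}
where the brackets denote an average over a period. A Bloch wave is a solution of
\begin{equation}
\begin{gathered}
h\psi=0,\qquad h=-\partial_x^2+V+|\psi|^2-\mu,\\
\psi(x+\pi)=e^{i\pi k}\psi(x).
\end{gathered}
\label{GP}
\end{equation}
We disregard constant phase factors, and $k$ is defined modulo 2. The current $j={\rm Im}\,\psi^*\psi'$ is independent of $x$, and along any family of solutions
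\begin{equation}
d\E=\mu\,dn+2j\,dk.
\label{dE}
\end{equation}

Let $\rho=u^2=|\psi|^2$. For a state without nodes,
\begin{equation}
u''=(V+u^2+j^2/u^4-\mu)\,u,
\label{u}
\end{equation}
and the mean phase gradient $K=j\av{1/\rho}$ is the quasimomentum in the extended zone scheme. Such states are the stationary points, at fixed $n$ and $K$, of
\begin{equation}
\E_K[\rho]=\Big\langle\frac{\rho'^2}{4\rho}+V\rho+\frac{\rho^2}2\Big\rangle+K^2S,
\quad S=\frac1{\av{1/\rho}}.
\label{EK}
\end{equation}
Here $S$ is Leggett's expression for the superfluid density \cite{leggett}, and $j=KS$.

By the lowest band we mean the connected component of the ground state in the set of all Bloch waves of density $n$. Complex conjugation reverses $j$ and $K$, so it suffices to describe $j\ge0$. We call a Bloch wave {\em monotone} if $\rho$ is even and nondecreasing on $[0,\ell]$. Our results, valid for every potential satisfying (\ref{V}), are as follows.

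(i) The lowest band consists precisely of the monotone states, and it is a closed analytic curve without branch points. Its half $j\ge0$ is an arc from the ground state, where $K=0$, to a real antiperiodic state $\varphi$ with nodes at the barriers, where $K\to1$.

(ii) There is a density $\nc>0$ such that for $n\le\nc$, $K$ increases strictly along the whole arc. For every $n>\nc$, $K$ rises to a nondegenerate maximum $\Km>1$ and then returns to 1, with no other turning point.

(iii) For $n>\nc$, $\Km$ increases strictly with $n$, starting from 1. It decreases strictly when another potential of the class (\ref{V}) is added to $V$. Setting $\Km=1$ for $n\le\nc$, we have
\begin{gather}
\Km^2\ge\frac n2\Big(1-\sqrt{V_0/n}\Big)^3\qquad(n>V_0),
\label{lower}\\
\inf_{0<x<\ell}\frac{-V'}{2\sin2x}\le\nc\le\sup_{0<x<\ell}\frac{-V'}{2\sin2x}.
\label{ncb}
\end{gather}

(iv) States on the rising branch are strict local minima of $\E$ at fixed $k$ and $n$. Every state strictly between the maximum and $\varphi$ has an exponentially growing mode with the same $k$.

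By (i) and (ii), the number of states in the band at a given $k$ with $|k|<1$ is
\begin{equation}
1+2\,\#\{\hbox{integers }\nu:\ 1<|k+2\nu|<\Km\},
\label{count}
\end{equation}
plus one for each $\nu$ with $|k+2\nu|=\Km$. The band is thus at most triple-valued when $\Km\le2$. It takes five, seven, and more values as the density increases further.

We begin the proof with some properties of monotone states. Differentiation of (\ref{u}) gives
\begin{equation}
Lu'=-V'u\ge0,\quad L=-\partial_x^2+V-\mu+3u^2-\frac{3j^2}{u^4}.
\label{L}
\end{equation}
If $u(0)=0$, then $j=0$ and the last term of $L$ is absent. Multiply (\ref{L}) by the lowest Dirichlet eigenfunction of $L$ on $[0,\ell]$ and integrate. Since $u'\ge0$, one finds that {\em $L$ is positive definite on functions vanishing at $0$ and $\ell$}. The strong maximum principle and Hopf's lemma give $\rho'>0$ in $(0,\ell)$ and $\rho''(0)>0>\rho''(\ell)$. Hence a Bloch wave with even density that is close to a monotone state is itself monotone. Near a monotone state without nodes, evenness is automatic, because $u(x)-u(-x)$ vanishes at $0$ and $\ell$ and is annihilated by an operator close to $L$.

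Testing $L$ with $\sin2x$ gives $\mu<4+V_0+6n$, while (\ref{u}) at $x=\ell$ gives $n\le\max\rho\le\mu$. Thus $\mu$, $\psi$ and $\psi''$ are bounded. The monotone states therefore form a compact set, locally uniformly in $n$ and $V$.

We shall also use a standard convexity identity (cf.\ \cite{LSY}). If $\psi$ is a Bloch wave and $\Phi$ is any function with the same $k$ and $n$, then
\begin{equation}
\E[\Phi]-\E[\psi]=\av{\Phi^*h\Phi}+\tfrac12\av{(|\Phi|^2-\rho)^2}.
\label{convex}
\end{equation}
If $h\ge0$ at this $k$, then $\psi$ is an absolute minimum, and all absolute minima have density $\rho$. For $\rho>0$, put $\Phi=\psi g$ and expand the periodic function $g$ in a Fourier series in the variable
\begin{equation}
t=\int_0^x\frac{dx}\rho .
\label{t}
\end{equation}
Then $\av{\Phi^*h\Phi}=\av{\rho|g'|^2+2j\,{\rm Im}\,g^*g'}$ is a positive multiple of $\sum_\nu\nu(\nu+K)|g_\nu|^2$. Consequently, for each $K$ in $[0,1]$ there is at most one state without nodes, and it is an absolute minimum.

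Applied to functions vanishing at $0$ and $\pi$, (\ref{convex}) shows likewise that there is at most one real solution $\varphi$ that vanishes at these points and is positive between them. Both $\varphi$ and the ground state exist and are monotone. To see this, minimize $\E$ on $[0,\ell]$, with $u(0)=0$ in the case of $\varphi$, and note that increasing rearrangement does not raise the energy. These two are the only monotone states with $j=0$.

We now expand the energy about a monotone state with $j>0$. We use the variable (\ref{t}), which maps $[0,\ell]$ onto $[0,T]$ with $T=\ell/S$. A dot denotes $d/dt$, and integrals over $t$ extend from $0$ to $T$. Replace $\rho$ by $\rho(1+\epsilon H)$ with $H$ even in $x$, and write
\begin{equation}
H=\bar H+\xi,\qquad \bar H=\frac1T\int H\,dt .
\end{equation}
The part of $\rho'^2/4\rho$ that is nonlinear in $\epsilon$ is $\epsilon^2\rho H'^2/[4(1+\epsilon H)]$. The quantity $\ell/S$ becomes $\int dt/(1+\epsilon\bar H+\epsilon\xi)$, so that $\delta S=\epsilon\bar HS$ to first order. Expanding further, one finds that the second- and third-order terms of $4\ell\,\E_K$ are $\epsilon^2Q$ and $\epsilon^3C$, where
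\begin{align}
Q[H]&=\int(\dot H^2-4j^2\xi^2+2\rho^3H^2)\,dt,
\label{Q}\\
C[H]&=\int H\,(4j^2\xi^2-\dot H^2)\,dt.
\label{C}
\end{align}
Variations at fixed $n$ satisfy
\begin{equation}
\int\rho^2H\,dt=0.
\label{con}
\end{equation}
Odd variations decouple at second order, and they contribute the Dirichlet form of $L$, which is positive. In the variable $t$ this form is $\int(\dot H^2-qH^2)\,dt$, with the decreasing function
\begin{equation}
q=4j^2-2\rho^3 .
\end{equation}
Its positivity implies that $\ddot v+qv=0$ has a solution that is positive on the closed interval $[0,T]$.

The band can turn only where $Q$ is degenerate. Our plan is to show that it turns in the same direction at every such point, a strategy known from exact multiplicity problems for semilinear equations \cite{CR,KLO}. Here the constraint (\ref{con}) and the nonlocal term in (\ref{EK}) force the zero mode to change sign. We control its shape by means of two auxiliary statements.

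(A) {\em Let $\ddot y+\tilde qy=R$ on $[0,T]$ with $\dot y(T)=0$, where $\tilde q$ is nonincreasing, $R$ is nondecreasing, and both are continuously differentiable. Suppose that $\ddot v+\tilde qv=0$ has a solution $v>0$ on $[0,T]$. Then $y$ cannot be negative on an interval $(a,b)$ with $y(a)=y(b)=0$.}

Suppose that it is. Let $c>0$ be the maximum of $-y/v$ on $[a,b]$, attained at $s$, and put $z=y+cv$. Then $z(s)=\dot z(s)=0$ and $R(s)=\ddot z(s)\ge0$. The Wronskian $v\dot y-\dot vy$ vanishes at $s$ and has derivative $vR\ge0$ on $[s,T]$. Thus $y/v$ is nondecreasing there, and $z\ge0$. Since $y/v$ rises from $-c$ to $0$ between $s$ and $b$, we have $\dot y(b)>0$ and $R(b)>0$. It follows that $b<T$ and that $y>0$ on $(b,T]$.

Let $y$ attain its maximum over $[b,T]$ at $e$. There $\dot y=0$ and $\ddot y\le0$, so $\tilde q(e)y(e)\ge R(e)>0$, and hence $\tilde q(b)>0$. Now consider
\begin{align}
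P&=\dot v\dot y+v(\tilde qy-R),&\dot P&=v(\dot{\tilde q}y-\dot R),\nonumber\\
I&=\dot z^2+\tilde qz^2-2Rz,&\dot I&=\dot{\tilde q}z^2-2\dot Rz .
\end{align}
We have $P(e)=-v\ddot y\ge0$ and $\dot P\le0$ on $[b,e]$, so $P(b)\ge0$. We also have $I(s)=0$ and $\dot I\le0$ on $[s,b]$, so $I(b)\le0$. However, at $t=b$,
\begin{equation}
I=\dot y^2+2cP+c^2(\dot v^2+\tilde qv^2)>0.
\end{equation}
This contradiction proves (A).

(B) {\em $Q[H]>0$ for every nonzero $H$ with $H(0)=0$, whether or not $H$ satisfies {\rm(\ref{con})}.}

Let $\lambda$ be the minimum of $Q[G]/\int\rho^3G^2dt$ over functions with $G(0)=0$, and suppose that $\lambda\le0$. The minimizer obeys
\begin{equation}
\ddot G+(q+\lambda\rho^3)G=4j^2\bar G,\qquad\dot G(T)=0.
\label{G}
\end{equation}
The coefficient $q+\lambda\rho^3$ is decreasing and does not exceed $q$, so the homogeneous equation again has a positive solution. Statement (A) therefore applies to both $G$ and $-G$. Since $G(0)=0$, it shows that $G$ has a single sign, say $G\ge0$. But integration of (\ref{G}) gives
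\begin{equation}
\dot G(0)=-(2-\lambda)\int\rho^3G\,dt,
\label{Gint}
\end{equation}
which is negative. This is impossible, and (B) follows.

Suppose now that $Q$, restricted to the space (\ref{con}), has a zero mode $H$. By (B), $Q$ is not nonpositive on any two-dimensional space. The zero mode is therefore unique up to a factor, and $Q\ge0$ on the space (\ref{con}). Also $H(0)\ne0$, and we take $H(0)>0$. For some multiplier $\sigma$, the bilinear form associated with $Q$ satisfies $Q(H,G)=-2\sigma\int\rho^2G\,dt$ for all $G$. Equivalently,
\begin{equation}
\ddot H+qH=4j^2\bar H+2\sigma\rho^2,\quad\dot H(0)=\dot H(T)=0.
\label{H}
\end{equation}

We first show that $\sigma>0$. Let $G$ minimize $Q[G]/\int\rho^3G^2dt$, this time without a boundary condition. The minimum $\lambda$ is nonpositive because $Q[H]=0$. By (B) we may normalize $G$ so that $G(0)=H(0)$. Equations (\ref{G}) and (\ref{Gint}) hold with $\dot G(0)=0$, so $\int\rho^3G\,dt=0$. By (A), $G$ changes sign just once, from positive to negative. Since $1/\rho$ is decreasing, $\int\rho^2G\,dt>0$. In particular $G\ne H$, and (B) gives
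\begin{equation}
0<Q[H-G]=Q[G]+4\sigma\int\rho^2G\,dt .
\end{equation}
As $Q[G]\le0$, this proves that $\sigma>0$.

The right side of (\ref{H}) is thus increasing, and (A) applies to $H$. Together with (\ref{con}), it shows that $H\ge0$ on some interval $[0,t_1]$ and $H<0$ on $(t_1,T]$. Since $1/\rho^2$ is decreasing, (\ref{con}) also gives $\bar H>0$. On $(0,t_1)$, differentiation of (\ref{H}) yields
\begin{equation}
(\partial_t^2+q)\dot H=(4\sigma\rho+6\rho^2H)\dot\rho>0.
\label{Hdot}
\end{equation}
We have $\dot H(0)=0$ and $\dot H(t_1)\le0$. If $\dot H$ were positive somewhere in between, its positive part would make the Dirichlet form negative. So $\dot H\le0$, and (\ref{Hdot}) excludes an interior zero of $\dot H$. Consequently $\xi$ has exactly one zero $t_0$, with $0<t_0<t_1$. It decreases strictly on $[0,t_0]$, it has $\dot\xi(t_0)<0$, and it is negative on $(t_0,T]$.

We can now determine the sign of the cubic term. Define
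\begin{equation}
X=\int_0^t\xi\,dt,\qquad F=\dot\xi+4j^2X .
\end{equation}
Both functions vanish at $0$ and $T$, and $X>0$ in between. Equation (\ref{H}) becomes
\begin{equation}
\dot F=2\rho^3(\xi+\bar H)+2\sigma\rho^2 .
\label{F}
\end{equation}
An integration by parts gives $\int F^2\xi\,dt=\int\xi(\dot\xi^2-4j^2\xi^2)\,dt$. Combining this with (\ref{C}) and $Q[H]=0$, we obtain
\begin{equation}
C=2\bar H\int\rho^3H^2dt-\int F^2\xi\,dt .
\label{C2}
\end{equation}
To estimate the last integral we compare $F$ with $\kappa X$, where $\kappa=F(t_0)/X(t_0)$.

On $(0,t_0)$, $X$ is increasing, and
\begin{equation}
\frac{dF}{dX}=2\rho^3+\frac{2\rho^3\bar H+2\sigma\rho^2}{\xi}
\end{equation}
is positive and increasing. Thus $F$ is a convex function of $X$, and $0\le F\le\kappa X$. In particular $\kappa>0$, while $\dot\xi(t_0)<0$ implies $\kappa<4j^2$.

On $[t_0,T]$ we claim that $D=F-\kappa X$ is nonnegative. It vanishes at both ends. Suppose that $D<0$ on an interval between two of its zeros. There $\dot\xi=D-(4j^2-\kappa)X<0$, so $|\xi|$ is increasing. By (\ref{F}),
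\begin{equation}
\frac{\dot D}{2\rho^3|\xi|}=\frac{\bar H+\sigma/\rho}{|\xi|}+\frac\kappa{2\rho^3}-1,
\end{equation}
and the right side is decreasing. Hence $\dot D$ can change sign only from positive to negative. This is incompatible with $D$ being negative between two zeros, and the claim follows.

On both intervals we therefore have $F^2\xi\le\kappa^2X^2\dot X$. The integral of the right side vanishes, so (\ref{C2}) gives
\begin{equation}
C\ge2\bar H\int\rho^3H^2dt>0.
\label{Cpos}
\end{equation}

This inequality determines the local form of the band. Where $Q$ is nondegenerate on the space (\ref{con}), the implicit function theorem gives a unique analytic curve of solutions parametrized by $K$. This applies also at the ground state, where $j=0$ and $Q$ is positive. At a degenerate state with $K=K_0$, eliminate all variations except the amplitude $\epsilon$ of the zero mode. The remaining stationarity condition is
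\begin{equation}
(K^2-K_0^2)S\bar H+\frac{3C}{4\ell}\epsilon^2+\dots=0,
\label{fold}
\end{equation}
where the omitted terms are of order $\epsilon^3$, $\epsilon(K-K_0)$ and $(K-K_0)^2$. Since $\bar H>0$ and $C>0$, the solutions again form an analytic curve, and {\em $K$ has a nondegenerate maximum on it}. The curvature of the reduced energy, $3C\epsilon/2\ell+O(\epsilon^2)$, changes sign there.

The state $\varphi$ must be treated separately because it has nodes. For an antiperiodic variation $f_1+if_2$, the second variation of the energy is $\av{f_1Lf_1}+\av{f_2hf_2}$, with $L=h+2\varphi^2$. On odd functions $h\ge0$ with kernel $\varphi$, and so $L>0$. Even antiperiodic functions obey $f'(0)=f(\ell)=0$. On these too $L>0$, by the argument following (\ref{L}), since $\varphi''(0)=0$. Let $\gamma$ be the lowest eigenvalue of $h$ on even functions, and let $\chi$ be its normalized eigenfunction, positive on $[0,\ell)$. The higher eigenvalues are positive, by Sturm comparison with $\varphi$.

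Once $n$ and the constant phase are fixed, the only possible zero mode is therefore $i\chi$. If $\gamma\ne0$, the nearby solutions form an analytic curve parametrized by $k$. If $\gamma=0$, the mixed derivative of the energy with respect to $k$ and the amplitude of $i\chi$ is $2(\varphi\chi'-\chi\varphi')$, a nonzero constant. The solutions then form an analytic curve parametrized by that amplitude.

In either case, local uniqueness makes these solutions invariant under $\psi(x)\to-\psi^*(-x)$, which leaves $\varphi$ and $i\chi$ unchanged. Their densities are thus even, and hence monotone. Conjugation interchanges the two halves of the curve, so exactly one half has $j>0$. On it ${\rm Re}\,\psi$ vanishes at $0$ and is positive on $(0,\ell]$. The phase accumulated over $[0,\ell]$ therefore tends to $\pi/2$ as $\varphi$ is approached, that is, $K\to1$.

We have shown that the monotone states form a compact one-dimensional manifold that is open in the set of all Bloch waves of density $n$. Its part with $j\ge0$ has just two end points. It therefore consists of one arc and possibly some circles with $j>0$. But on a circle $K$ would have a minimum, which (\ref{fold}) forbids. This proves (i). In the same way, two maxima of $K$ on the arc would enclose a minimum, so there is at most one turning point.

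If there is none, $K$ increases from 0 to 1. All states on the arc are then absolute minima by (\ref{convex}), and by continuity so is $\varphi$. This requires $\gamma\ge0$. If there is a turning point, then $\Km>1$, and the arc contains a state without nodes that has $K=1$. This state is an absolute minimum whose density differs from $\varphi^2$, so (\ref{convex}) applied to $\varphi$ shows that $\gamma<0$. Thus {\em the band has a swallow tail if and only if $\gamma<0$}.

To complete the proof of (ii) we must show that $\gamma$ changes sign exactly once as $n$ increases. As $n\to0$, $\gamma$ tends to the difference between the lowest even and the lowest odd antiperiodic eigenvalues of $-\partial_x^2+V$. This difference is positive. Indeed, the increasing rearrangement of the even eigenfunction on $[0,\ell]$ vanishes at $0$, has no greater kinetic energy, and has strictly smaller potential energy.

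To deal with large $n$ we prove (\ref{lower}). The quantity $\rho(0)^3-2j^2$ is positive in the ground state. It is negative near $\varphi$, because $j^2=\rho(0)|\psi'(0)|^2$. So it vanishes for some state on the arc, for which we write $\rho(0)=\zeta n$ with $0<\zeta<1$. For this state $\rho+j^2/\rho^2$ increases with $\rho$ for $\rho\ge\rho(0)$. Using $u''(0)\ge0\ge u''(\ell)$ and $\rho(\ell)\ge n$ in (\ref{u}), we find
\begin{equation}
V_0+\tfrac32\zeta n\ge\mu\ge n+\tfrac12\zeta^3n .
\end{equation}
Hence $V_0/n\ge(1-\zeta)^2(1+\zeta/2)\ge(1-\zeta)^2$. Since $K^2\ge j^2/n^2=\zeta^3n/2$, the bound (\ref{lower}) follows. In particular $\gamma<0$ at large $n$.

It remains to find the slope of $\gamma$ at a zero. The derivative $w=\partial\varphi/\partial\mu=L^{-1}\varphi$ is positive on $(0,\ell]$, so $n$ increases with $\mu$. The function $p=\varphi w'-\varphi'w$ vanishes at $0$ and $\ell$, and it satisfies
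\begin{equation}
p'=\varphi^2(2\varphi w-1),\qquad(p'/\varphi^2)'=2p+4\varphi'w .
\end{equation}
The second relation excludes a nonnegative interior maximum, so $p<0$ in $(0,\ell)$. The first shows that $p=O(x^3)$ near $x=0$. By first-order perturbation theory,
\begin{equation}
\frac{d\gamma}{d\mu}=\av{\chi^2(2\varphi w-1)}
=-\frac1\ell\int_0^\ell p\,\Big(\frac{\chi^2}{\varphi^2}\Big)'dx .
\end{equation}
When $\gamma=0$, the Wronskian of $\varphi$ and $\chi$ is constant and $\chi/\varphi$ is strictly decreasing, so $d\gamma/d\mu<0$. Hence $\gamma$ has exactly one zero $\nc$, which proves (ii). For $V=V_0\cos^2x$ and $n=V_0/2$, the solution is $\varphi=\sqrt{V_0}\sin x$, and $V+\varphi^2$ is constant. Thus $\gamma=0$, and the value $\nc=V_0/2$ of Ref.\ \cite{DJPS} is the one and only threshold.

Because the maximum of $K$ is nondegenerate, it depends smoothly on $n$ and $V$. Differentiate the stationarity condition of (\ref{EK}) at the maximum, and take the scalar product with the zero mode $\rho H$. By (\ref{con}) and (\ref{H}) the result is
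\begin{equation}
S\bar H\,\delta(\Km^2)=\sigma\,\delta n-\av{\rho H\,\delta V}.
\label{dK}
\end{equation}
Both $\bar H$ and $\sigma$ are positive. Moreover $\rho H$ has zero mean and changes sign once, from positive to negative, so $\av{\rho H\,\delta V}>0$ for $\delta V$ of the class (\ref{V}). This gives both monotonicity statements in (iii). By compactness $\Km$ is continuous, and it therefore tends to 1 at threshold. Adding a potential of the class (\ref{V}) thus cannot lower $\nc$. Comparison of $V$ with the lattices $2a\cos^2x$, for which $\nc=a$, gives (\ref{ncb}) and completes the proof of (iii).

Turning to stability, we note that $Q$ is positive at the ground state and can degenerate only at the maximum of $K$. It is therefore positive on the space (\ref{con}) along the whole rising branch. Odd variations of the density raise the energy, as do departures of the phase from the optimal one used in (\ref{EK}). These states are thus strict local minima.

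By (\ref{fold}), on the returning branch there is exactly one negative direction and no zero mode other than the constant phase. Instability then follows from a parity argument of the kind used in Ref.\ \cite{GSS}. Let $A$ be the real-linear Hessian on the complex orthogonal complement of $\psi$. Up to a change of the overall phase, number-conserving perturbations evolve in time $\tau$ according to $i\partial_\tau f=Af$. Write $A=A_0+A_1$, where $A_0$ is the projection of $1-\partial_x^2$ on this complement and $A_1$ is bounded. The Leray--Schauder index of $1+(A_0-i\omega)^{-1}A_1$ is $-1$ at $\omega=0$. It is $+1$ for large $\omega$, since $\|(A_0-i\omega)^{-1}\|\le1/\omega$. Hence $Af=i\omega f$ has a nonzero solution for some $\omega>0$, and this perturbation grows as $e^{\omega\tau}$. This proves (iv).

In an infinite lattice one must also allow localized perturbations. In terms of $u$ and the phase $\theta$, the second variation of the grand-canonical energy is
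\begin{equation}
\int\big[\delta u\,L\,\delta u+(u\,\delta\theta'+2j\,\delta u/u^2)^2\big]dx .
\label{landau}
\end{equation}
The square can be made to vanish if $\delta u$ is supplemented by a distant lattice translate of opposite sign. Energetic (Landau) stability is therefore equivalent to $L\ge0$ on the line, and hence to $L\ge0$ on even periodic functions. This in turn is equivalent to nonnegativity of the Hessian of $\E_K[\rho]$ in $\rho$ and $K$ jointly. On the rising branch we may minimize over the variations (\ref{con}), which leaves the $2\times2$ Hessian of $\E(n,K)$. Nonnegativity of this matrix is the long-wavelength criterion of Ref.\ \cite{MPS}. On the rising branch it thus guarantees Landau stability at all wavelengths.

For the sinusoidal lattice these results can be made explicit. At $K=1$ the state on the rising branch is the known solution \cite{BCDK,WDN}
\begin{equation}
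\psi=\sqrt{n-\nc}\,\cos x+i\sqrt{n+\nc}\,\sin x,
\label{exact}
\end{equation}
for which $\rho=n-\nc\cos2x$, $\mu=1+n+\nc$ and $j^2=n^2-\nc^2$. To find its response to a change of $K$ we write (\ref{u}) in the form
\begin{equation}
4j^2=2\rho\rho''-\rho'^2-4(V+\rho-\mu)\rho^2 .
\label{first}
\end{equation}
The $x$ derivative of this relation is
\begin{equation}
\rho'''=4(V+\rho-\mu)\rho'+2(V+\rho)'\rho .
\label{third}
\end{equation}
Put $\partial_K(\rho-\mu)=\sum_\nu c_\nu e^{2i\nu x}$, with $c_{-\nu}=c_\nu$. From (\ref{dE}), $c_0=-\partial_K\mu=-2\partial_nj=-2n/j$. Linearization of (\ref{third}) about (\ref{exact}) gives
\begin{equation}
2\nu(2\nu^2-2+n)c_\nu=\nc[(\nu+1)c_{\nu-1}+(\nu-1)c_{\nu+1}].
\end{equation}
The equation for $\nu=1$ does not contain $c_2$, and it gives $c_1=-2\nc/j$. For $\nu\ge2$, the quantities $y_\nu=c_\nu/\nu$ obey $y_{\nu-1}+y_{\nu+1}=b_\nu y_\nu$, with
\begin{equation}
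b_\nu=\frac{\nu^2}{\nc}\Big(4+\frac{2n}{\nu^2-1}\Big)>\frac{2\nu^2}{\nu^2-1}.
\end{equation}
The bounded solution has $c_2=2rc_1$, where
\begin{equation}
r=\cfrac1{b_2-\cfrac1{b_3-\cdots}}\;.
\end{equation}
Downward induction on the truncated fractions shows that $y_\nu/y_{\nu-1}<(\nu-1)/\nu$, so that $0<r<1/2$.

Next we average (\ref{first}) over a period and differentiate with respect to $K$. This gives
\[
2j\,\partial_Kj=(4+2n)\nc c_1-(n^2+\tfrac12\nc^2)c_0-\tfrac12\nc^2c_2 .
\]
The inverse effective mass at the zone boundary is therefore determined exactly by
\begin{equation}
\begin{gathered}
\frac{\partial^2\E}{\partial K^2}=2\frac{\partial j}{\partial K}=\frac{2\Delta}{n^2-\nc^2},\\
\Delta=n^3-\tfrac32n\nc^2-4\nc^2+r\nc^3 .
\end{gathered}
\label{mass}
\end{equation}
The other elements of the Hessian are $\partial_n^2\E=1$ and $\partial_n\partial_K\E=2n/j$. Hence the state (\ref{exact}) is Landau stable if and only if
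\begin{equation}
\Delta\ge2n^2 .
\label{LS}
\end{equation}
This is an exact equation for the stability boundary that was computed numerically in Ref.\ \cite{WDN}.

Equation (\ref{mass}) also yields the width of the tail near threshold. Near $\varphi$ and $n=\nc$, the current may replace the amplitude of $i\chi$ as a parameter. Then $k-1$ is an analytic function of $j$ and $n$. It is odd in $j$, and it vanishes on the family (\ref{exact}). Thus
\begin{equation}
k-1=Bj\,(n^2-\nc^2-j^2),
\end{equation}
with $B$ analytic. Comparison with (\ref{mass}) gives $B=-1/(2\Delta)$ on that family. Maximizing over $j$, we obtain
\begin{equation}
\begin{gathered}
\Km-1=\frac{(n^2-\nc^2)^{3/2}}{12\sqrt3\,\nc^2\,\Gamma}\,[1+O(n-\nc)],\\
\Gamma=1+\tfrac18\nc(1-2r)>1,
\end{gathered}
\label{width}
\end{equation}
where $r$ is evaluated at $n=\nc$. The two-mode width of Ref.\ \cite{MPS} corresponds to $\Gamma=1$, so near threshold it is too large at every lattice depth. For the depth $V_0=36E_R$ used in Ref.\ \cite{DJPS}, the first few levels of the continued fraction give $r\simeq0.302$ and $\Gamma\simeq1.89$.

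These results bear directly on experiment. A ring with one symmetric barrier is a lattice with a single cell, and the rotation rate plays the role of $k$. Within one-dimensional mean-field theory, statements (ii) and (iv) show that the flow in such a ring remains metastable all the way to $\Km$, with no earlier fold, whatever the height or profile of a barrier of the class (\ref{V}). The range of bistability widens with density and narrows as the barrier is raised, trends that were found numerically for the sinusoidal lattice \cite{MPS}. By (\ref{lower}), the limiting flow velocity at high density is asymptotically at least the sound velocity, which corresponds to $K=\sqrt{n/2}$. In an extended lattice, instabilities of longer wavelength may intervene before the tip is reached, and (\ref{LS}) tells when the flow at the zone boundary is energetically protected against them.

Our proof relies on the symmetry and monotonicity of the potential, and it does not cover asymmetric cells or cells with several wells. Nor does it locate the onset of dynamical instability at longer wavelengths, or describe the motion after the tip has been passed. These questions call for further work.

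\end{document}
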